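\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Ri}{\mathfrak{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Snu}{S_{\nu}}
\newcommand{\Spi}{S_{\nu,\pi}}
\newcommand{\Su}{S_{\nu,u}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\Max}{\mathrm{Max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Generators of maximal modules over $\Z_p[[u]]$\\
and related rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a field, complete for a discrete valuation $v_K$, let $\nu$ be a
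rational number, and let $\Snu$ be the ring of series $\sum f_j u^j$ over $K$
with $v_K(f_j)+\nu j\geq 0$ for all $j$. Caruso and Lubicz showed that, up to
a quasi-isomorphism, a submodule of $\Snu^d$ has a system of generators whose
size and shape are governed by the continued fraction of $\nu$. We give a
short, self-contained proof of their theorem. A family of vectors with
extremal determinant splits the module into summands of rank one. The
generators of a summand line up in arithmetic sequences because a certain
integer has absolute value less than $1$. The argument gives the best possible
constant, and also the description of maximal modules by their two
localisations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $K$ be a field, complete for a discrete valuation $v_K$, with ring of
integers $\Ri$ and uniformizer $\pi$, where $v_K(\pi)=1$. Fix a rational
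number $\nu$. For $f=\sum f_ju^j\in K[[u]]$ and $c$ rational, put
$$v(f)=\inf_{j}\,\big(v_K(f_j)+\nu j\big),\qquad
I_c=\{\,f\in K[[u]] \mid v(f)\geq c\,\},\qquad \Snu=I_0 .$$
Then $\Snu$ is a ring, equal to $\Ri[[u]]$ when $\nu=0$, and each $I_c$ is an
$\Snu$-module of rank one.

A submodule $\M$ of $\Snu^d$ may need arbitrarily many generators. This
changes if modules of finite length are neglected. Call a linear map a
\emph{quasi-isomorphism} when its kernel and cokernel are of finite length.
The \emph{maximal module} of $\M$ is a torsion-free module $\Max(\M)$, equipped
with a quasi-isomorphism $\M\to\Max(\M)$ that factors through every
quasi-isomorphism from $\M$ to a torsion-free module. For $\nu=0$, it is a
classical fact of Iwasawa theory that $\Max(\M)$ is free
\cite{iwasawa,serre}. For general $\nu$ it need not be free, but Caruso and
Lubicz \cite[Theorem 1.2 and \S 3.3.4]{CL} bounded the number of its
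generators and described them by arithmetic sequences.

Our purpose is to prove their theorem directly. Write
$\nu=[a_0;a_1,\ldots,a_n]$ as a continued fraction, with $a_n\geq2$ if
$n\geq1$. Let $p_k/q_k$ be its convergents, and set
$$b(\nu)=\sum_{i=1}^{\lfloor n/2\rfloor}a_{2i}\;+\;
\begin{cases}1&\text{if $n$ is even,}\\ 2&\text{if $n$ is odd.}\end{cases}$$
We obtain the theorem in the following form (see Theorem~\ref{th:main}).

\begin{theorem}\label{intro:main}
Let $\M$ be a sub-$\Snu$-module of $\Snu^d$. Then $\Max(\M)$ exists and has a
system of at most
$$d\cdot b(\nu)\;\leq\; d\cdot\Big(2+\sum_{i=1}^{\lfloor n/2\rfloor}a_{2i}\Big)$$
generators. It consists of at most $d$ vectors $e\in\Snu^d$ and, for each of
them, of the products of $e$ by the following monomials:
\begin{itemize}
\item for each $i=1,\ldots,\lfloor n/2\rfloor$, at most $a_{2i}$ monomials
whose degrees form an arithmetic sequence of common difference $q_{2i-1}$;
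\item if $n$ is odd, one last monomial.
\end{itemize}
\end{theorem}

For even $n$ this saves $d$ generators over \cite{CL}, and for every $\nu$ the
value $d\cdot b(\nu)$ is attained (see Proposition~\ref{prop:sharp}).
Remark~\ref{rem:statement} compares the two statements in detail.

The proof has two independent steps. The first treats the modules $I_c$. We
sort their minimal monomials by valuation, using the errors of the even
convergents as thresholds. One inequality then shows that each class lies in
an arithmetic sequence. The second step shows that $\Max(\M)$ is a direct sum
of modules $I_c$. We attach to $\M$ a kind of valuation on $\M[1/\pi]$ and
choose vectors whose determinant is extremal for it. Cramer's rule controls
the constant terms of the coordinates of any vector, and dividing by $u$ gives
the same control on all the other terms. Apart from elementary algebra, we use
only the recurrence and determinant formulas for convergents.

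The choice of an extremal determinant is borrowed from the usual proof of
Auerbach's lemma on normed spaces. Orthogonal bases for norms over a $p$-adic
field are classical \cite{GI}. Splitting a module by means of a basis adapted
to a valuation goes back to Dedekind and Weber; see \cite{sawin,SW} for
elementary proofs of their theorem on vector bundles over the projective line.
Reading a continued fraction on a plane lattice is Klein's point of view.
Finally, the splitting and the optimal constant have known counterparts for
cyclic quotient singularities \cite{auslander,herzog,NY,wunram}, which we
discuss in \S\ref{sec:compare}.

In \S\ref{sec:monomials} we find the generators of $I_c$. In
\S\ref{sec:modules} we split $\Max(\M)$, and the proof of
Theorem~\ref{intro:main} is complete at the end of \S\ref{sec:structure}. The
remaining subsections are complements: the optimality of the bound, a proof of
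\cite[Theorem 1.1]{CL} by the same method, and a comparison with earlier
proofs.

\section{Monomials and the rings $\Snu$}\label{sec:monomials}

This section deals with the modules $I_c$. They are generated by monomials, so
the question is one about lattice points in a plane sector.

\subsection{Notations}

Write $\nu=\beta/\alpha$ in lowest terms, with $\alpha>0$, and put
$\Gamma=\frac1\alpha\Z$. A \emph{monomial} is an element $t=\pi^iu^j$ with
$i\in\Z$ and $j\in\N$. Its degree is $j$ and its valuation is $v(t)=i+\nu j$.
Every element of $\Gamma$ is the valuation of a monomial, since $\beta$ is
invertible modulo $\alpha$. The monomial $x=u^\alpha/\pi^\beta$ has valuation
$0$. We say that a monomial $t'$ \emph{divides} $t$ if $t/t'\in\Snu$, that is,
if $\deg t'\leq\deg t$ and $v(t')\leq v(t)$.

Let $\Spi=\Snu[1/\pi]$, the ring of series $f$ with $v(f)>-\infty$. On this
ring $v$ takes values in $\Gamma\cup\{+\infty\}$, and
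$$v(f+g)\geq\min(v(f),v(g)),\qquad v(fg)\geq v(f)+v(g).$$
The second inequality is an equality when $f$ is a monomial. For a vector
$m\in\Spi^d$, we write $v(m)$ for the least valuation of its coordinates.

For $0\leq k\leq n$, put
$$\theta_k=(-1)^k(q_k\nu-p_k),\qquad z_k=u^{q_k}/\pi^{p_k},
\qquad\text{so that}\quad v(z_k)=(-1)^k\theta_k .$$
We recall the basic properties of convergents \cite[Chapter I]{khinchin}. The
integers $p_k$ and $q_k$ are coprime, $q_0=1$, $q_n=\alpha$, and
$1>\theta_0>\cdots>\theta_n=0$. The recurrence for $p_k,q_k$ and the formula
$p_{k+1}q_k-p_kq_{k+1}=(-1)^k$ give
\begin{align}
\theta_{k-1}-\theta_{k+1}&=a_{k+1}\theta_k &&(1\leq k<n),\label{eq:rec}\\
q_{k+1}\theta_k+q_k\theta_{k+1}&=1 &&(0\leq k<n).\label{eq:one}
\end{align}
In particular, $\theta_{n-1}=1/\alpha$ if $n\geq 1$.

\subsection{The generators of $I_c$}

Since $\pi I_c=I_{c+1}$, it suffices to consider $-1<c\leq0$.

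\begin{proposition}\label{prop:rankone}
Let $c\in\Gamma$ with $-1<c\leq0$. The $\Snu$-module $I_c$ is generated by the
following monomials, of which there are at most $b(\nu)$:
\begin{itemize}
\item the monomial $1$;
\item for each odd $k<n$, a family $(t_kz_k^s)_{0\leq s<\chi_k}$, where $t_k$
is a monomial and $0\leq\chi_k\leq a_{k+1}$;
\item if $n$ is odd, the monomial of least degree among those of valuation $c$.
\end{itemize}
\end{proposition}

\begin{proof}
For a monomial $t\in I_c$, call $v(t)-c$ its \emph{height}. Call $t$
\emph{minimal} if no other monomial of $I_c$ divides it. Degrees and heights
are nonnegative elements of $\Gamma$, so every monomial of $I_c$ is divisible
by a minimal one. Therefore a finite set $T$ of monomials of $I_c$ which
contains the minimal ones generates $I_c$. Indeed, given $f\in I_c$, assign
each nonzero term of $f$ to some $t\in T$ dividing it; the terms assigned to
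$t$ add up to an element of $t\Snu$.

Let $t$ be minimal. If $k\leq n$ is even, then $z_k\in\Snu$, so that $t/z_k$
cannot be a monomial of $I_c$. In other words,
\begin{equation}\label{eq:small}
\text{if $k$ is even and $t$ has height $\geq\theta_k$, then $\deg t<q_k$.}
\end{equation}
The only minimal monomial of degree $0$ is $1$. By \eqref{eq:small} with
$k=0$, all the others have height in $[0,\theta_0)$. If $n$ is even, this
interval is the union of the intervals
$$J_k=[\theta_{k+1},\theta_{k-1}),\qquad k\text{ odd},\ k<n.$$
If $n$ is odd, the $J_k$ cover $[1/\alpha,\theta_0)$. Only the height $0$ is
then left out, and it accounts for the last monomial of the statement.

Fix an odd $k<n$, and let $t\neq t'$ be minimal monomials with heights in
$J_k$. Neither divides the other, so we may assume that $\deg t'>\deg t$ and
$v(t')<v(t)$. Write $t'/t=u^q/\pi^p$. By \eqref{eq:small} for $k+1$, and by
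the definition of $J_k$,
$$0<q<q_{k+1},\qquad 0<p-\nu q<\theta_{k-1}.$$
Now consider the integer
$$p_kq-q_kp=q\,\theta_k-q_k(p-\nu q).$$
By \eqref{eq:one}, we have $q_{k+1}\theta_k\leq1$ and $q_k\theta_{k-1}\leq1$.
Our integer is thus a difference of two numbers of $(0,1)$, and it vanishes.
As $p_k$ and $q_k$ are coprime, $t'/t$ is a power of $z_k$.

Hence the minimal monomials with height in $J_k$, if there are any, have the
form $t_kz_k^s$ with $s\geq0$, where $t_k$ is the one of least degree. Each
factor $z_k$ lowers the height by $\theta_k$, and $J_k$ is half-open of length
$a_{k+1}\theta_k$ by \eqref{eq:rec}. So $s<a_{k+1}$. Let $\chi_k-1$ be the
largest $s$ that occurs, with $\chi_k=0$ if none does. The monomials
$t_kz_k^s$ with $0\leq s<\chi_k$ all lie in $I_c$, which ends the proof.
\end{proof}

\begin{example}
Take $\nu=2/5=[0;2,2]$ and $c=-4/5$. Then $J_1=[0,2/5)$ and $z_1=u^2/\pi$. The
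minimal monomials are $1$, $t_1=u/\pi$ and $t_1z_1=u^3/\pi^2$, of heights
$4/5$, $1/5$ and $0$.
\end{example}

\section{Maximal modules over $\Snu$}\label{sec:modules}

We now reduce the general case to that of $I_c$. We first construct orthogonal
bases for submodules of $\Spi^d$ equipped with a weight. We then show that
$\Max(\M)$ is the set on which a suitable weight is nonnegative.

\subsection{Weights and orthogonal bases}

\begin{definition}
Let $V$ be a sub-$\Spi$-module of $\Spi^d$. A \emph{weight} on $V$ is a map
$w:V\to\Gamma\cup\{+\infty\}$ such that, for all $m,m'\in V$ and $f\in\Spi$:
\begin{itemize}
\item[(W1)] $w(m+m')\geq\min(w(m),w(m'))$;
\item[(W2)] $w(fm)\geq v(f)+w(m)$, with equality for $f=u$;
\item[(W3)] $w(m)\leq v(m)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:basis}
Let $w$ be a weight on $V$. Then $V$ has a basis $(e_1,\ldots,e_r)$ over
$\Spi$, with $r\leq d$, such that
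\begin{equation}\label{eq:orth}
w\Big(\sum_i f_ie_i\Big)=\min_i\,\big(v(f_i)+w(e_i)\big)
\qquad\text{for all } f_1,\ldots,f_r\in\Spi.
\end{equation}
In particular, $\{\,m\in V\mid w(m)\geq0\,\}=\bigoplus_i I_{-w(e_i)}\,e_i$.
\end{proposition}

\begin{proof}
We may assume $V\neq0$. Let $r$ be the dimension of the $K((u))$-span of $V$
in $K((u))^d$. Fix $r$ coordinates which identify this span with $K((u))^r$,
and compute determinants in these coordinates. For
$e=(e_1,\ldots,e_r)\in V^r$ with $\det e\neq0$, write $\det e=u^\ell g$ with
$g\in\Spi$ and $g(0)\neq0$, and put
$$\varepsilon(e)=v_K(g(0))-\sum_i w(e_i)\in\Gamma.$$
We have $\varepsilon(e)\geq-\ell\nu$, because (W3) gives
$$v_K(g(0))+\ell\nu\;\geq\; v(\det e)\;\geq\;\sum_i v(e_i)\;\geq\;\sum_i w(e_i).$$
We can therefore choose $e$ so that $\ell$ is minimal and, for this value of
$\ell$, so that $\varepsilon(e)$ is minimal.

Let $m\in V$, and write $m=\sum f_ie_i$ with $f_i\in K((u))$. Replacing $e_i$
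by $m$ gives a family in $V^r$ with determinant $u^\ell gf_i\in\Spi$. The
minimality of $\ell$ shows that $f_i\in K[[u]]$, and hence that
$gf_i\in\Spi$. If $f_i(0)\neq0$, the new family has the same $\ell$, and the
minimality of $\varepsilon(e)$ gives
\begin{equation}\label{eq:const}
v_K(f_i(0))+w(e_i)\geq w(m).
\end{equation}
This inequality is trivially true if $f_i(0)=0$.

To reach the other coefficients, put $\sigma f=(f-f(0))/u$ for $f\in K[[u]]$,
and let $m'=\sum(\sigma f_i)e_i$. The operator $\sigma$ preserves $\Spi$ and
satisfies $\sigma(gf)=g(0)\,\sigma f+(\sigma g)f$. Thus
$$g(0)\,m'=\sum_i\sigma(gf_i)\,e_i-(\sigma g)\,m,$$
which shows that $m'\in V$. By \eqref{eq:const}, (W1) and (W2), the vector
$um'=m-\sum f_i(0)e_i$ has weight at least $w(m)$. So $w(m')\geq w(m)-\nu$.

Repeating this $j$ times, we find that $\sum(\sigma^jf_i)e_i$ lies in $V$ and
has weight at least $w(m)-j\nu$. Inequality \eqref{eq:const} for this vector
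says that the coefficient $f_{i,j}$ of $u^j$ in $f_i$ satisfies
$$v_K(f_{i,j})+j\nu+w(e_i)\geq w(m).$$
Hence $v(f_i)+w(e_i)\geq w(m)$ for all $i$. In particular $f_i\in\Spi$, so
that $e$ is a basis of $V$. We have also proved the inequality $\leq$ in
\eqref{eq:orth}, and the opposite one follows from (W1) and (W2).
\end{proof}

\subsection{The structure of a maximal module}\label{sec:structure}

Let $\M$ be a sub-$\Snu$-module of $\Snu^d$, and let
$\M_\pi=\M[1/\pi]\subset\Spi^d$. For $m\in\M_\pi$, we define
$$w_\M(m)=\sup\,\{\,-v(t)\mid t\text{ is a monomial and }tm\in\M\,\}.$$
The set on the right is not empty, as one can take for $t$ a large power of
$\pi$.

\begin{lemma}\label{lem:weight}
The map $w_\M$ is a weight on $\M_\pi$. Moreover, $w_\M(m)\geq0$ if and only
if $x^hm\in\M$ for some $h\in\N$.
\end{lemma}

\begin{proof}
For any monomial $t$, we have
$$w_\M(m)\geq-v(t)\quad\Longleftrightarrow\quad
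x^htm\in\M\ \text{ for all large } h.$$
Indeed, a monomial $t'$ with $v(t')\leq v(t)$ divides $x^ht$ for all large
$h$, and conversely $v(x^ht)=v(t)$. The condition on the right is stable under
sums, which gives (W1). The case $t=1$ is the last assertion.

If $tm\in\M$, then $v(t)+v(m)\geq0$, whence (W3). For $f\in\Spi$ nonzero, pick
a monomial $s$ with $v(s)=-v(f)$. Then $sf\in\Snu$, so $tm\in\M$ implies
$(st)(fm)\in\M$. This gives the inequality in (W2), which is trivial for
$f=0$. Finally, $t(um)=(tu)m$ shows that $w_\M(m)\geq w_\M(um)-\nu$.
\end{proof}

Putting the two propositions together, we get Theorem~\ref{intro:main} in a
more precise form.

\begin{theorem}\label{th:main}
For every sub-$\Snu$-module $\M$ of $\Snu^d$, there are linearly independent
vectors $e_1,\ldots,e_r\in\Snu^d$, with $r\leq d$, and elements
$c_1,\ldots,c_r$ of $\Gamma\cap(-1,0]$ such that
\begin{equation}\label{eq:max}
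\Max(\M)=\{\,m\in\M_\pi\mid x^hm\in\M\text{ for some }h\in\N\,\}
=\bigoplus_{i=1}^r I_{c_i}\,e_i .
\end{equation}
This module is generated by the vectors $te_i$, where $t$ runs through the
monomials given by Proposition~\ref{prop:rankone} for $c=c_i$. Their number is
at most $r\cdot b(\nu)$.
\end{theorem}

\begin{proof}
Let $\Nc$ be the middle term of \eqref{eq:max}. By Lemma~\ref{lem:weight}, it
is the set where $w_\M\geq0$, and it lies in $\Snu^d$ by (W3).
Proposition~\ref{prop:basis} gives $\Nc=\bigoplus I_{c_i}e_i$. Multiplying
each $e_i$ by a power of $\pi$, we arrange that $-1<c_i\leq0$; then
$e_i\in\Nc\subset\Snu^d$. Proposition~\ref{prop:rankone} now provides the
announced generators of $\Nc$.

It remains to check that $\Nc$ satisfies the definition of $\Max(\M)$. As
$\Nc$ is finitely generated, $\Nc/\M$ is a finitely generated module over
$\Snu/(\pi^h,x^h)$ for some $h$. This ring has finite length, since
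$\Snu/x^h\Snu$ is free of rank $h\alpha$ over $\Ri$. So $\M\to\Nc$ is a
quasi-isomorphism.

Let $\M\to\Nc'$ be another quasi-isomorphism, with $\Nc'$ torsion-free. For
$f\in\Snu$, the elements $1-\pi f$ and $1-xf$ are inverted by geometric series.
Thus $\pi$ and $x$ lie in the Jacobson radical of $\Snu$, and they act
nilpotently on the kernel and on the cokernel. It follows that
$\Nc'\subset\Nc'[1/\pi]=\M_\pi$ and that $x^h\Nc'\subset\M$ for some $h$.
Hence $\Nc'\subset\Nc$, which is the required factorisation.
\end{proof}

\begin{remark}\label{rem:statement}
In \cite{CL}, the sum in the bound runs up to $\lceil n/2\rceil$. For odd $n$
it then involves an undefined term $a_{n+1}$, and our bound corresponds to the
strongest reading, $a_{n+1}=0$. The generators are described there, as here,
by $d$ vectors and $d\lfloor n/2\rfloor$ arithmetic sequences. The last
monomial is counted in the constant $2$ of \cite{CL} but is not listed
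separately. It may be viewed as a sequence of length one, and it cannot be
dropped. For $\nu=1/2$ we have $\lfloor n/2\rfloor=0$, while the ideal
$I_{1/2}=(\pi,u)$ equals its maximal module and is not principal, by
Proposition~\ref{prop:sharp} below.
\end{remark}

\subsection{Optimality of the bound}

We say that $\M\subset\Snu^d$ is a \emph{maximal module} if $\Max(\M)=\M$.

\begin{proposition}\label{prop:sharp}
Let $P=I_{1/\alpha}$. Then $P^{\oplus d}\subset\Snu^d$ is a maximal module,
and it cannot be generated by fewer than $d\cdot b(\nu)$ elements.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:max}, since $v(x)=0$. Let $Q\subset P$
be the submodule of series whose nonzero terms are all units of $\Ri$ times
non-minimal monomials of $P$. The ring $\Snu$ acts on $P/Q$ through the map
$f\mapsto f(0)\bmod\pi$, and the minimal monomials form a basis of $P/Q$ over
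$\Ri/\pi\Ri$. So it is enough to find $b(\nu)$ minimal monomials in $P$.

The monomial $\pi$ is minimal. If $n$ is odd, so is $z_{n-1}$, which has
valuation $1/\alpha$ and degree less than $\alpha$. For odd $k<n$, consider
the monomials $z_{k-1}z_k^s$ with $0\leq s<a_{k+1}$. By \eqref{eq:rec}, their
valuations are distinct elements of $(\theta_{k+1},\theta_{k-1}]$. To see that
they are minimal, put
$$\lambda(t)=q_ki+p_kj=q_k\,v(t)+\theta_k\deg t\qquad\text{for }t=\pi^iu^j.$$
On the monomials of $P$, the function $\lambda$ takes positive integer values,
and it decreases strictly when one passes to a proper divisor. But
$\lambda(z_{k-1}z_k^s)=1$ by \eqref{eq:one}. We have thus found $b(\nu)$
minimal monomials, and their valuations are pairwise distinct.
\end{proof}

\subsection{Application: recovering a module from its localisations}

Let $\E$ be the ring of series $\sum_{j\in\Z}f_ju^j$ over $K$ for which
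$v_K(f_j)+\nu j$ is bounded below and tends to $+\infty$ as $j\to-\infty$.
Extend $v$ to $\E$ by the same formula. Then $\E$ is complete, and $\Spi[1/u]$
is dense in it.

Dividing a nonzero $f\in\E$ by its first term of minimal valuation gives an
element $1+xg+g'$ with $g\in\Snu$ and $v(g')>0$. As $1+xg$ is a unit of
$\Snu$, a geometric series provides an inverse of this element, of nonnegative
valuation. So $\E$ is a field and $v(f^{-1})=-v(f)$; it follows that $v$ is a
valuation on $\E$. We denote its valuation ring by $\Su$, and we write $\M_u$
for the $\Su$-span in $\E^d$ of a module $\M\subset\Snu^d$. The following
statement is \cite[Theorem 1.1]{CL}.

\begin{theorem}\label{th:glue}
Consider the pairs $(A,B)$, where $A$ is a free sub-$\Spi$-module of $\Spi^d$
and $B$ is a free sub-$\Su$-module of $\Su^d$ with the same $\E$-span as $A$.
The map $\M\mapsto(\M_\pi,\M_u)$ is a bijection from the set of maximal modules
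in $\Snu^d$ onto the set of these pairs. Its inverse is
$(A,B)\mapsto A\cap B$.
\end{theorem}

\begin{proof}
For $c\in\Gamma$, the $\Su$-module $\hat I_c=\{f\in\E\mid v(f)\geq c\}$ is
generated by any monomial of valuation $c$, and $\hat I_c\cap\Spi=I_c$.
Suppose that $\M=\bigoplus I_{c_i}e_i$ with $e_i\in\Spi^d$ linearly
independent. The $e_i$ have a nonzero maximal minor, so they remain
independent over $\E$. Therefore
\begin{equation}\label{eq:loc}
\M_\pi=\bigoplus\Spi\,e_i,\qquad \M_u=\bigoplus\hat I_{c_i}e_i,\qquad
\M_\pi\cap\M_u=\M .
\end{equation}
By Theorem~\ref{th:main}, this applies to every maximal module. So the map is
well defined, and intersection is a left inverse of it.

Conversely, let $(A,B)$ be a pair with common span $W$. For $m\in W$, let
$w(m)$ be the least valuation of the coordinates of $m$ in a fixed basis of
$B$. The restriction of $w$ to $A$ is a weight, (W3) coming from
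$B\subset\Su^d$. Take a basis $(e_i)$ of $A$ as in
Proposition~\ref{prop:basis}, and put $c_i=-w(e_i)$. Formula \eqref{eq:orth}
extends to $f_i\in\Spi[1/u]$ by scaling, and then to $f_i\in\E$ by density.
Hence $B=\bigoplus\hat I_{c_i}e_i$, and $\M=A\cap B=\bigoplus I_{c_i}e_i$ is a
submodule of $\Snu^d$. By \eqref{eq:loc}, we have $(\M_\pi,\M_u)=(A,B)$.
Finally, $\M$ is a maximal module by \eqref{eq:max}, since $x$ is a unit of
$\Su$.
\end{proof}

\subsection{Comparing with the earlier approaches}\label{sec:compare}

Caruso and Lubicz also reduce Theorem~\ref{intro:main} to the modules $I_c$
and their monomials. For the splitting, they develop Weierstrass division and
echelon forms, adjoin a root $\pi^{1/\alpha}$, reduce a matrix of relations by
a variant of an algorithm of Cohen, and descend to $\Snu$.
Proposition~\ref{prop:basis} and Lemma~\ref{lem:weight} replace all of this.
For the count, they determine how the one-sided best approximations of $\nu$
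with denominator above a given bound succeed one another, and analyse an
algorithm that lists them. Proposition~\ref{prop:rankone} never needs to know
which minimal monomial follows a given one. On the other hand, their proof
computes $\Max(\M)$, whereas our basis is defined by a minimum over an
infinite set. We make no claim about their algorithms or their analysis of
precision.

A second route comes from singularity theory. When $\Ri=\kappa[[\pi]]$, with
$\kappa$ algebraically closed and $\alpha$ invertible in $\kappa$, the ring
$\Snu$ is a cyclic quotient surface singularity, and $\Max(\M)$ is the
reflexive hull of $\M$. The splitting into modules of rank one then follows
from the work of Herzog \cite{herzog} and Auslander \cite{auslander}; see
\cite{LY} for linearly reductive group schemes in any characteristic. This
method passes to a regular cover, uses the freeness of reflexive modules over
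a regular local ring of dimension two, and descends. It thus takes the case
$\nu=0$ as an input, while the proof above includes that case.

In the same setting, the number of generators of a reflexive module is at most
its rank times the multiplicity of the ring. This inequality alone does not
describe the generators. Nakajima and Yoshida \cite{NY}, building on the work
of Wunram \cite{wunram}, give the exact number in rank one in terms of
Hirzebruch--Jung continued fractions, and show that the multiplicity is
attained. So $b(\nu)$ is the multiplicity in that setting, where
Proposition~\ref{prop:sharp} is already known. Their two proofs of the exact
count use, respectively, a Riemann--Roch formula on the minimal resolution,
and the Auslander--Reiten quiver together with Wunram's description of the
special modules. None of these tools is needed for Theorem~\ref{intro:main},
and the proof given here is the same for every $\Ri$.

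\end{document}
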